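\documentclass[pra,a4]{revtex4}
\usepackage{amsmath,amssymb}

\def\dd{\mathrm{d}}
\def\res{\mathrm{res}}
\def\Vm{V_\mathrm{min}}
\def\p{\mathrm{p}}
\def\s{\mathrm{s}}
\def\E{\mathbb{E}}
\def\calC{\mathcal{C}}
\def\calB{\mathcal{B}}
\def\ez{\varepsilon_0}

\begin{document}

\title{\textbf{CASIMIR EFFECT : A SHARP BOUND ON THE PATCH FORCE\\
FROM THE ELECTROSTATIC CALIBRATION}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The force due to electrostatic patches in Casimir experiments is
usually fitted with a model or inferred from images of limited
resolution. We show that it is bounded by a quantity which the Casimir
apparatus can measure by itself, the variance $\sigma^2$ of the
minimizing potential. For a sphere of radius $R$ at a distance $L\ll R$
from a plane, the mean patch pressure cannot exceed
$\frac{15}{16}\zeta(3)\,\ez R\sigma^2/L^3$. This holds for all patches
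with a nonnegative correlation function, whatever their sizes and
shapes, and the constant is optimal. We prove it within the proximity
force approximation, and then from a closed-form solution of the
averaged plane-sphere problem. Any such patches which account for the
residuals of the IUPUI experiment must give $\sigma\geq0.47$~mV.
\end{abstract}
\maketitle

\section{Introduction}

The Casimir force \cite{Casimir48} is measured today with an accuracy
which makes it a test of the theory of fluctuating fields, as well as a
probe of new short-range forces.

Both uses depend on the control of electrostatic patches. The potential
of a metal varies along its surface, and this produces a force which no
applied voltage can cancel \cite{Speake03,Kim10}.

The issue is tied to the disagreement between the IUPUI measurements
\cite{Decca07} and the predictions of the Drude model, whose origin is
still debated \cite{Bimonte21,Dhital26}. Lambrecht and Reynaud
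\cite{Lambrecht12} concluded their review of this subject with the
finding \cite{Behunin12a} that a quasi-local model of patches, with two
fitted parameters, reproduces the difference qualitatively. They
stressed that an independent characterization of the patches was needed
to go further.

In this paper we replace the fit by an optimal inequality. It covers all
quasi-local models at once, and many others. It involves no patch size
and no patch voltage, and its only input is measured in the Casimir
apparatus.

\section{The puzzle of electrostatic patches}

Speake and Trenkel expressed the pressure between two planes in terms of
the patch spectrum in 2003 \cite{Speake03}. The quasi-local model
\cite{Behunin12a} then showed how strongly the outcome depends on this
spectrum.

Kelvin probe force microscopy (KPFM) was expected to settle the
question. A first study found a patch pressure too small to explain the
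IUPUI residuals \cite{Behunin14}. A second one, with a better resolution
and other gold samples, found pressures of the size of the difference
between the plasma and Drude predictions \cite{Garrett15}. Both were
performed at ambient pressure, outside the Casimir apparatus. The
sphere itself has also been used to image the potential in situ
\cite{Garcia12}, but it cannot resolve the small patches. Absolute
measurements thus continue to carry the patch force as an uncertainty
estimated from KPFM \cite{Garrett19,Bimonte21}.

Another source of information is the minimizing potential $\Vm$ found in
the electrostatic calibration. Its constancy has been taken as evidence
against patches \cite{Chang12}. It has been objected that $\Vm$ averages
over many patches, so that it may look constant while the force is
significant \cite{Behunin12b,Garrett15}. The dispersion of $\Vm$ was
estimated in \cite{Behunin12b} for a specific layout of patches.

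The result below tells how constant $\Vm$ has to be. Small patches are
indeed averaged out in $\Vm$, but they are also averaged out in the
force, and the second suppression is never weaker than the first, up to
a factor fixed by the geometry.

\section{The patch force}

We consider a plane at potential $V_\p$ and a sphere at potential
$V_0+V_\s$, with the bias $V_0$ counted from the mean contact potential.
As in \cite{Behunin12a}, the random fields $V_\p$ and $V_\s$ are
independent, with zero mean and finite variance. The first is
statistically homogeneous and the second isotropic. Their correlation
functions are
\begin{equation}
C_\p(\mathbf r)=\int e^{i\mathbf k\cdot\mathbf r}\,\dd m_\p(\mathbf k),
\qquad C_\s(\vartheta)=\sum_{l\geq0}c_l P_l(\cos\vartheta),
\end{equation}
with $m_\p\geq0$ and $c_l\geq0$. We gather the two spectra in one
measure $m$ on wavenumbers $\kappa$, with $\kappa=|\mathbf k|$ on the
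plane and $\kappa=\sqrt{l(l+1)}/R$ on the sphere.

Let $W$ be the electrostatic energy without the self-energies, $\calC$
the capacitance, and let primes denote derivatives with respect to $L$.
Dynamic experiments measure the force gradient, expressed as an
equivalent pressure $P=W''/2\pi R$ which is positive for attraction. It
is a parabola in the bias,
\begin{equation}
P=P_\res+\frac{\calC''}{4\pi R}\,(V_0-\Vm)^2 .
\label{parabola}
\end{equation}
We study the two ensemble averages
\begin{equation}
\bar P=\langle P\rangle_{V_0=0}\geq\langle P_\res\rangle,\qquad
\sigma^2=\langle \Vm^2(L_0)\rangle ,
\end{equation}
where the calibration distance $L_0$ may differ from $L$. An upper bound
on $\bar P$ applies a fortiori to the pressure left after compensation.

Within the proximity force approximation (PFA), marked by a tilde,
$\bar P$ is given by the plane-plane formula \cite{Speake03}. The
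potential $\Vm$ is the average of $V_\p-V_\s$ with a weight proportional
to the inverse cube of the local gap (the inverse square appears when
the force is minimized instead of its gradient \cite{Kim10}). With
$a=\sqrt{2RL}$, the normalized weight and its Fourier transform are
\begin{equation}
w(r)=\frac{2}{\pi a^2}\Big(1+\frac{r^2}{a^2}\Big)^{-3},\qquad
\omega(ka),\quad \omega(x)=\tfrac12x^2K_2(x).
\end{equation}
Hence, with $a_0=\sqrt{2RL_0}$,
\begin{equation}
\tilde P=\frac{\ez}{2}\int\frac{\kappa^2}{\sinh^2\kappa L}\,\dd m,
\qquad \tilde\sigma^2=\int\omega^2(\kappa a_0)\,\dd m .
\label{PFA}
\end{equation}

The pressure probes wavenumbers up to $1/L$, and the calibration only up
to $1/a_0$. Some assumption is therefore needed to connect them: for a
spectrum concentrated near $\kappa=1/L$, the ratio $\tilde
P/\tilde\sigma^2$ is exponentially large in $a_0/L$. We introduce
\begin{equation}
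\Theta(t)=\int e^{-t\kappa^2}\dd m ,
\end{equation}
which is the variance of the potentials smoothed over an area
proportional to $t$. It is a nonincreasing function, and we assume that
it falls no faster than the inverse of the area:
\begin{equation}
t\,\Theta(t)\ \text{ is nondecreasing.}
\tag{H}
\end{equation}

\emph{Condition (H) holds whenever $C_\p$ and $C_\s$ are nonnegative.}
Indeed, each surface contributes to $\Theta$ the integral of its
correlation function against its heat kernel $p_t$. On the plane,
$t\,p_t=e^{-r^2/4t}/4\pi$ increases with $t$. On the sphere, the same is
true by the Li-Yau inequality \cite{LiYau86}, which gives
$\partial_t\ln p_t\geq-1/t$ on a complete surface of nonnegative
curvature.

When independent voltages are assigned to the cells of a random
tessellation, the correlation is the voltage variance times the
probability that two points share a cell. Every quasi-local model thus
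obeys (H), whatever the shapes and sizes of the cells. So do sums of
independent models of this kind, such as the two-scale model of
\cite{Garrett15}, and their smoothed versions. A planar spectral density
which decreases with $k$ also obeys (H), as seen by rescaling $k$ by
$\sqrt t$. The sharp-cutoff model of \cite{Speake03} does not.

\section{The bound on the patch pressure}

Our main result is the following. \emph{Under condition (H), for all
$L$, $L_0$ and $R$,}
\begin{equation}
\tilde P\;\leq\;\ez\tilde\sigma^2\left[\frac{15\,\zeta(3)}{16}\,
\frac{RL_0}{L^4}+\frac{75}{112\,L^2}\right],
\label{main}
\end{equation}
\emph{and the first term cannot be lowered.} The second term is a
relative correction $1.19\,L^2/a_0^2$, of order $L/R$ when $L_0=L$.

To prove this, we write both kernels in (\ref{PFA}) as mixtures of
Gaussians. Let $\gamma_j$ be independent variables with density $\gamma
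e^{-\gamma}$, and let $\E$ denote the average over them. The product
formula for $\sinh x$ (see \cite{Biane01}) and the integral
representation of $K_2$ give
\begin{equation}
\frac{x^2}{\sinh^2x}=\E\,e^{-x^2S},\quad
S=\sum_{j\geq1}\frac{\gamma_j}{\pi^2j^2};\qquad
\omega^2(x)=\E\,e^{-x^2T},\quad
T=\frac1{4\gamma_1}+\frac1{4\gamma_2}.
\end{equation}
Setting $s=L^2S$ and $t=a_0^2T$, we obtain
\begin{equation}
\tilde P=\frac{\ez}{2L^2}\,\E\,\Theta(s),\qquad
\tilde\sigma^2=\E\,\Theta(t).
\label{mixture}
\end{equation}

We need a few moments. Integration of the first kernel over $x^2$ gives
\begin{equation}
\Lambda\equiv\E\,s^{-1}=\frac2{L^2}\int_0^\infty\frac{x^3\dd x}{\sinh^2x}
=\frac{3\zeta(3)}{L^2}.
\end{equation}
By Parseval's identity, the integrals of $w^2$, $|\nabla w|^2$ and
$(\nabla^2w)^2$ over the plane, taken with $a=a_0$, are equal to
$\E\,t^{-1}/4\pi$, $\E\,t^{-2}/4\pi$ and $\E\,t^{-3}/2\pi$. They are
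elementary. Defining a second probability average by
$\E_*f=\E(f/t)/\beta$, with $\beta=\E\,t^{-1}$, we find
\begin{equation}
\beta=\frac{16}{5a_0^2},\qquad
\E_*t=\frac{5a_0^2}{16},\qquad
\E_*t^{-1}=\frac{30}{7a_0^2},\qquad
\E_*t^{-2}=\frac{160}{7a_0^4}.
\label{moments}
\end{equation}

Since $\Theta$ does not increase and $t\Theta$ does not decrease, we
have $\Theta(s)\leq(1+t/s)\,\Theta(t)$ for any $s,t>0$. Averaging over
$s$ at fixed $t$ gives $\Theta(t)\geq\E\,\Theta(s)/(1+\Lambda t)$. We
then average over $t$ and use Jensen's inequality:
\begin{equation}
\tilde\sigma^2\;\geq\;\E\,\Theta(s)\;\beta\,
\E_*\frac1{\Lambda+t^{-1}}
\;\geq\;\E\,\Theta(s)\,\frac{\beta}{\Lambda+\E_*t^{-1}} .
\end{equation}
Inserting the moments yields (\ref{main}).

For optimality, take a quasi-local model on the plane and shrink its
patches. The spectral density $C[k]$ is bounded by $C[0]$ and becomes
flat. By dominated convergence, $\E\,\Theta(s)$ and $\E\,\Theta(t)$
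become equivalent to $C[0]\Lambda/4\pi$ and $C[0]\beta/4\pi$. The ratio
$\tilde P/\tilde\sigma^2$ thus tends to the first term of (\ref{main}).

This limit is the $L^{-4}$ law of \cite{Behunin12a}. The point of
(\ref{main}) is that no other distribution of patches does better for a
given $\sigma$. The underlying idea, that positivity of a function lets
its low frequencies control all the others, goes back to Wiener
\cite{Shapiro75}.

Integration of (\ref{main}) over $L$ bounds the mean patch force,
\begin{equation}
\tilde F\leq2\pi R\,\ez\tilde\sigma^2\left[\frac{5\,\zeta(3)}{16}\,
\frac{RL_0}{L^3}+\frac{75}{112\,L}\right].
\end{equation}
If $\Vm$ is obtained from the force instead of its gradient, the same
proof applies with $\omega=xK_1(x)$. The fractions $15/16$ and $75/112$
in (\ref{main}) then become $9/4$ and $9/10$.

In practice $\sigma$ is estimated by moving the plate laterally, and a
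finite scan misses the longest wavelengths. These are also the
wavelengths which the bias compensates, and the two effects can be
treated together. Let the displacement be Gaussian, with variance $D^2$
along each axis, and let $\tilde\sigma_D^2$ be the expected variance of
$\Vm(L_0)$ over this scan. \emph{If $C_\p$ is isotropic and
nonincreasing in $r$, the contribution of the plate to
$\langle P_\res\rangle$ obeys}
\begin{equation}
\tilde P_{\res,\p}\leq\frac{15\,\zeta(3)}{16}\,
\frac{\ez RL_0\,\tilde\sigma_D^2}{L^4}
\Big(1+\frac{5RL_0}{8D^2}\Big)
\Big(1+\frac{40\,L^3}{21\,\zeta(3)RL_0^2}\Big).
\label{scan}
\end{equation}
The quasi-local correlation of \cite{Behunin12a} has this property for
any distribution of sizes, including sizes larger than the scan.

For the proof, we keep only the plate in $\Theta$ and set $t_1=a^2T$, so
that $\E\,t_1=a^2/2$. Equations (\ref{parabola}) and (\ref{PFA}) give
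\begin{equation}
\tilde P_{\res,\p}=\frac{\ez\Delta}{2L^2},\quad
\Delta=\E\,[\Theta(s)-\Theta(t_1)],\qquad
\tilde\sigma_D^2=\E\,[\Theta(t)-\Theta(t+D^2)].
\end{equation}
We may assume $\Delta>0$. The function $q=-\dd\Theta/\dd t$ is
nonnegative and nonincreasing. Writing $C_\p$ as a superposition of
indicator functions of disks, we also have
\begin{equation}
t^2q(t)=\frac14\int_0^\infty r^2e^{-r^2/4t}\,\big(-\dd C_\p(r)\big),
\end{equation}
which is nondecreasing. It follows that
$q(\tau)\leq q(t)(1+t^2/\tau^2)$ for all $\tau$, and that
$q(\tau)\geq q(t)\,t^2/\tau^2$ for $\tau\geq t$. Integrating over $\tau$
we get, for every $t$,
\begin{equation}
\Delta\leq q(t)\Big(\frac{a^2}2+\Lambda t^2\Big),\qquad
\Theta(t)-\Theta(t+D^2)\geq\frac{t\,q(t)}{1+t/D^2}.
\end{equation}
Elimination of $q$ gives
$\tilde\sigma_D^2\geq(\Delta\beta/\Lambda)\,\E_*(fg)^{-1}$, with
$f=1+t/D^2$ and $g=1+a^2/2\Lambda t^2$. Jensen's inequality gives
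$\E_*(fg)^{-1}\geq e^{-\E_*\ln f-\E_*\ln g}\geq(\E_*f\;\E_*g)^{-1}$, and
(\ref{scan}) follows from (\ref{moments}).

\section{The scattering approach to the patch effect}

The use of the PFA for patches has been questioned
\cite{Behunin14,Garrett15}. An exact plane-sphere solution is known as a
bispherical expansion, evaluated numerically for each layout
\cite{Behunin12b}. Derivative expansions \cite{Fosco13} and
finite-element calculations \cite{deJong24} are also available. We now
show that the ensemble averages have an elementary closed form, and
deduce that the bound does not depend on the PFA. The tools are the
classical images \cite{Smythe} and the expansion over round trips, which
has been used for the high-temperature Casimir force
\cite{Bimonte12,Schoger21}.

We set $y=\cosh\mu=1+L/R$ and, for $n\geq1$,
\begin{equation}
R_n=R\,\frac{\sinh\mu}{\sinh n\mu},\qquad
u_n=\sinh\mu\,\tanh\frac{n\mu}2,\qquad
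v_n=\sinh\mu\,\coth\frac{n\mu}2 ,
\end{equation}
so that $\calC=4\pi\ez\sum R_n$. \emph{For arbitrary spectra and any
ratio $L/R$,}
\begin{equation}
\bar P=\frac1{4\pi R}\int M''\,\dd m,\qquad
\sigma^2=\int\Big(\frac{Q''}{\calC''}\Big)^2_{L_0}\dd m ,
\label{exact}
\end{equation}
\emph{where the kernels on the plane and on the sphere are}
\begin{align}
M_\p&=2\pi\ez\sum_nR_n\left[e^{-2kRu_n}+e^{-2kRv_n}\right],
&Q_\p&=4\pi\ez\sum_nR_n\,e^{-kRv_{2n}},
\label{plane}\\
M_\s&=2\pi\ez\sum_nR_n\left[(y-u_{n+1})^{2l+1}+(y-v_{n+1})^{2l+1}\right],
&Q_\s&=4\pi\ez\sum_nR_n\,(y-v_{2n})^l .
\label{sphere}
\end{align}

Let us begin with $Q$. The capacitor at unit voltage is described by the
charges $4\pi\ez R_n$ at heights $z_n=Rv_{2n}$ and by their mirror
images. By Green's reciprocity, the term of $W$ linear in $V_0$ is
$4\pi\ez V_0\sum R_n(\phi_\s-\phi_\p)(z_n)$. Here $\phi_\p$ is the
harmonic extension of $V_\p$ above the plane, and $\phi_\s$ that of
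$V_\s$ inside the sphere. The $n$-th charge lies at a distance
$R(y-v_{2n})$ from the center. This gives $Q_\p$, $Q_\s$ and the second
formula in (\ref{exact}).

At $V_0=0$, the product of $V_\p$ and $V_\s$ has zero mean, so that each
surface can be treated with the other one grounded. In bispherical
coordinates $(\eta,\xi,\varphi)$, with focal distance
$\alpha=R\sinh\mu$, the plane is $\eta=0$ and the sphere is $\eta=\mu$.
The harmonic functions are
$\sqrt{\cosh\eta-\cos\xi}\;e^{\pm\lambda\eta}Y_{jm}(\xi,\varphi)$ with
$\lambda=j+\frac12$. Take one of them as the potential $\phi$ produced
in free space by the patchy surface, with the exponential normalized to
one on that surface. Grounding the other surface replaces the
exponential by a ratio of hyperbolic sines, so that
\begin{equation}
2W=\ez\alpha\lambda\,(\coth\lambda\mu-1)
=\sum_{n\geq1}2\ez\alpha\lambda\,e^{-2n\lambda\mu}.
\label{roundtrips}
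\end{equation}

Each term has a meaning independent of the coordinates. For a ball
$\calB$, let $E_\calB[\phi]$ be $\ez$ times the Dirichlet integral, over
all space, of the continuous function which equals $\phi$ in $\calB$ and
is harmonic and decaying outside. When $\calB$ is bounded by a surface
of constant $\eta$, the jump of the normal derivative shows that
$E_\calB$ is diagonal in the above basis, and equal to
$2\ez\alpha\lambda$ times the squared exponential on the boundary.
Equation (\ref{roundtrips}) therefore gives, for any patch potential,
\begin{equation}
2W=\sum_{n\geq1}E_{\calB_n}[\phi].
\end{equation}
The balls are $\calB_n=\{\eta\geq n\mu\}$ for patches on the plane, and
$\calB_n=\{\eta\leq(1-n)\mu\}$ for patches on the sphere. The series is
first obtained for localized patches. It extends to homogeneous fields
because the radii of the balls decrease exponentially.

We evaluate each term by expanding $\phi$ about the center of its ball,
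in harmonic polynomials $\phi_j$ of degree $j$. If $\rho$ is the radius
and the bar denotes the average over the boundary,
\begin{equation}
E_\calB[\phi]=4\pi\ez\rho\sum_{j\geq0}(2j+1)\,\overline{|\phi_j|^2}.
\end{equation}

For the plane, $\calB_n$ has radius $R_n$ and is centered at $z_n$, and
$\phi=e^{i\mathbf k\cdot\mathbf r-kz}$. Then
$|\phi_j|=e^{-kz_n}(kR_n\sin\theta)^j/j!$, with $\theta$ measured from
the horizontal axis orthogonal to $\mathbf k$. Since
$\overline{\sin^{2j}\theta}=4^j\,j!^2/(2j+1)!$, we find
$E_{\calB_n}=4\pi\ez R_ne^{-2kz_n}\cosh2kR_n$. This is the $n$-th term
of $M_\p$, because $z_n-R_n=Ru_n$ and $z_n+R_n=Rv_n$.

For the sphere, we must sum $E_{\calB_n}$ over the $2l+1$ potentials
$(R/r)^{l+1}C_{lm}$, where $C_{lm}=\sqrt{4\pi/(2l+1)}\,Y_{lm}$. About a
point of the axis at a distance $d$, the coefficient of $r'^jC_{jm}$ in
$r^{-l-1}C_{lm}$ has the square
$d^{-2l-2j-2}\binom{l+j}{l+m}\binom{l+j}{l-m}$ \cite{Stone}.
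Vandermonde's identity performs the sum over $m$, which leaves
\begin{equation}
4\pi\ez\rho\Big(\frac Rd\Big)^{2l+2}\sum_j\binom{2l+2j}{2l}
\Big(\frac\rho d\Big)^{2j}
=2\pi\ez\frac{R\rho}{d}\left[\Big(\frac R{d-\rho}\Big)^{2l+1}
+\Big(\frac R{d+\rho}\Big)^{2l+1}\right].
\end{equation}
Here $\rho=R\sinh\mu/\sinh(n-1)\mu$ and $d=R\sinh n\mu/\sinh(n-1)\mu$.
Hence $R\rho/d=R_n$, and the two ratios in the bracket are
\begin{equation}
\frac{\cosh\frac{n-1}2\mu}{\cosh\frac{n+1}2\mu}=y-u_{n+1},\qquad
\frac{\sinh\frac{n-1}2\mu}{\sinh\frac{n+1}2\mu}=y-v_{n+1}.
\label{ratios}
\end{equation}
The half-space $n=1$ follows by continuity. This completes the
derivation of (\ref{exact}--\ref{sphere}). As a check, $M_\p=\calC$ at
$k=0$ and $M_\s=\calC-4\pi\ez R$ at $l=0$.

\emph{Every term of these series is completely monotone in $L$}, that
is, its successive derivatives alternate in sign. Indeed, in terms of
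Chebyshev polynomials, $R_n=R/U_{n-1}(y)$, while $u_n$ and $v_n$ are
$(T_n(y)\mp1)/U_{n-1}(y)$. They are equal to $y\mp1$ for $n=1$ and, for
$n\geq2$, to
\begin{equation}
y-\sum_{j=1}^{n-1}\frac{1\mp(-1)^j}{n}\,
\frac{\sin^2(j\pi/n)}{y-\cos(j\pi/n)} .
\end{equation}
Thus $R_n$, $u_n'$ and $v_n'$ are completely monotone, as are $y-u_n$
and $y-v_n$ for $n\geq2$. The property is preserved by the products and
exponentials in (\ref{plane},\ref{sphere}). In particular the mean patch
force at $V_0=0$ is attractive at all distances. By Bernstein's theorem,
each term $f$ also obeys
\begin{equation}
0\leq f''(L)\leq c\,f(L/2)/L^2 .
\label{CM}
\end{equation}
From now on, $c$ denotes positive constants which depend at most on
$L/L_0$.

We can now remove the PFA from the main result. \emph{When $R\to\infty$
at fixed $L$ and $L_0$, the exact quantities (\ref{exact}) satisfy}
\begin{equation}
\sup\frac{\bar P}{\sigma^2}=\frac{15\,\zeta(3)}{16}\,
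\frac{\ez RL_0}{L^4}\,\big[1+o(1)\big],
\label{limit}
\end{equation}
\emph{where the supremum is taken over all spectra obeying (H).} The
spectra may depend on $R$, so that no separation is assumed between the
patch sizes and $L$, $a$ or $R$.

The errors will be controlled by $\Pi(b)=\int e^{-b\kappa}\dd m$. As
$e^{-x}$ is a mixture of Gaussians, (H) implies that $b^2\Pi(b)$ is
nondecreasing. Since $e^{-2x}\leq c\,\omega^2(x)$, we have
$\Pi(2a_0)\leq c\,\tilde\sigma^2$, and therefore
\begin{equation}
\Pi(b)\leq c\,\big(1+a_0^2/b^2\big)\,\tilde\sigma^2\qquad\text{for all }b>0.
\label{Pi}
\end{equation}

We first treat the variance. Take any sequence with $R\to\infty$ and
$\kappa a_0\to x\geq0$, on either surface, and let $\mu_0$ be the value
of $\mu$ at $L_0$. For fixed $\ell>0$, the difference
$[Q(\ell L_0)-Q(L_0)]/4\pi\ez R$ is a Riemann sum in $\nu=n\mu_0$ with
step $\mu_0$. Its integrand tends to $h(\nu,\ell)-h(\nu,1)$, where
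\begin{equation}
h(\nu,\ell)=\frac{\sqrt\ell}{\sinh\nu\sqrt\ell}\,
\exp\big(-x\sqrt\ell\coth\nu\sqrt\ell\big).
\end{equation}
The integrand is dominated by a decaying exponential for $\nu\geq1$. It
is bounded for $\nu\leq1$, because $R_n\leq R/n$ and the exponents
$kRv_{2n}$ and $-l\ln(y-v_{2n})$ all differ from their values at contact
by relative amounts $O(\nu^2)$. (For $n=1$ on the sphere, the term is
independent of $L$.)

The sum thus converges to $K_0(x\sqrt\ell)-K_0(x)$, or to
$-\frac12\ln\ell$ if $x=0$. As $Q$ and $-Q'$ are convex, the first two
derivatives in $\ell$ converge as well. The second derivative of the
limit at $\ell=1$ is $\omega(x)/2$. Hence
$Q''/\calC''-\omega(\kappa a_0)\to0$ at $L_0$, uniformly on bounded
intervals of $\kappa a_0$.

Given $\delta>0$, we have $\omega^2(x)\leq\delta e^{-x}$ outside such an
interval. For large $R$, it follows that
$(Q''/\calC'')^2\geq\omega^2(\kappa a_0)-\delta e^{-\kappa a_0}$ at all
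wavenumbers. With (\ref{Pi}) this gives, uniformly in the spectrum,
\begin{equation}
\sigma^2\geq[1-o(1)]\,\tilde\sigma^2 .
\label{step1}
\end{equation}

We next treat the pressure. The terms of $M/2\pi\ez R$ have the form
$(R_n/R)\,e^{-\chi b}$, with $\chi=k$ on the plane and
$\chi=(l+\frac12)/R$ on the sphere, so that
$\kappa\leq\chi\leq\kappa+1/2R$. They form two families, built on $u$
and on $v$.

In the first family and at fixed $n$, $R_n/R\to1/n$ and $b\to2nL$,
together with two derivatives. The second derivative of the term is then
$4n\kappa^2e^{-2n\kappa L}+o(1)\,e^{-\kappa L}/L^2$, uniformly in
$\kappa$. We use this for $n\leq N$, and note that the sum of the main
parts over all $n$ is $\kappa^2/\sinh^2\kappa L$.

For all other terms we use (\ref{CM}). From (\ref{plane}) and
(\ref{ratios}), at the distance $L/2$ we have $b\geq c\min(nL,a)$ in the
first family and $b\geq c\,a$ in the second. We also have $R_n\leq R/n$
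and $\sum R_n\leq cR\ln(R/L)$. Integrating over $m$ with the help of
(\ref{Pi}), we obtain
\begin{equation}
\bar P\leq\tilde P+\frac{c\,\ez\tilde\sigma^2}{L^2}
\left[\frac{a_0^2}{L^2}\Big(o(1)+\frac1{N^2}\Big)+\ln\frac RL\right].
\label{step2}
\end{equation}
The logarithm is negligible because $a_0^2$ grows as $R$. We combine
(\ref{main}), (\ref{step1}) and (\ref{step2}), and let $R$ and then $N$
go to infinity. This proves the upper bound in (\ref{limit}).

For the lower bound, take a fixed quasi-local model on the plane. All
terms of $M''$ are nonnegative, so that $\liminf\bar P\geq\tilde P$ by
Fatou's lemma. Next, (\ref{CM}) and the inequality
$e^{-x\coth\theta}\leq e^{-x/2}(x\coth\theta)^{-1/2}$ give
$Q_\p''/\calC''\leq c\,x^{-1/2}e^{-cx}$ for $x=ka_0$. This bound is
square integrable over the plane, so that
$a_0^2\sigma^2\to4C[0]/5\pi$ by dominated convergence. Shrinking the
patches as in the previous section then gives (\ref{limit}).

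\section{Casimir experiments}

The bound can be compared directly with the effect at stake in the
thermal debate. At large distances, the plasma and Drude pressures
differ by $P_T=\zeta(3)k_\mathrm BT/8\pi L^3$ \cite{Bostrom00}. To
leading order, (\ref{main}) reads
\begin{equation}
\frac{\bar P}{P_T}\leq\frac{15}8\,\frac{L_0}L\,\frac{\sigma^2}{V_T^2},
\qquad V_T=\sqrt{\frac{k_\mathrm BT}{4\pi\ez R}} .
\label{thermal}
\end{equation}
Patches can thus imitate the thermal effect only if the minimizing
potential is dispersed by about $V_T$ or more. This is the thermal noise
voltage of the isolated sphere, which is $0.49$~mV for $R=151.3~\mu$m at
295~K.

We now apply (\ref{main}) to the IUPUI data, with this radius and
$L_0=162$~nm, the shortest distance of the experiment. Table~\ref{tab}
lists the residuals $\Delta P$ with respect to the Drude model and the
half-widths $\Xi$ of their 95\% confidence intervals, both taken from
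Table~1 of \cite{Decca07}. Its last column is the dispersion below which
the mean patch pressure cannot even reach $\Delta P-\Xi$.

\begin{table}[h]
\caption{IUPUI residuals and the bound (\ref{main}).}
\label{tab}
\begin{tabular}{c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c}
\hline
$L$ (nm) & $\Delta P$ (mPa) & $\Xi$ (mPa) &
bound on $\bar P/\sigma^2$ (mPa/mV$^2$) & required $\sigma$ (mV)\\
\hline
300 & 5.34 & 1.63 & 30.3 & 0.35\\
400 & 2.58 & 0.69 & 9.59 & 0.44\\
500 & 1.37 & 0.47 & 3.94 & 0.47\\
600 & 0.84 & 0.39 & 1.90 & 0.48\\
\hline
\end{tabular}
\end{table}

Any explanation of the residuals by patches obeying (H) therefore
requires $\sigma\geq0.47$~mV. The best fit of \cite{Behunin12a}, with an
rms voltage of $9.2$~mV and an rms diameter of $1.44~\mu$m on both
surfaces, corresponds to $\sigma\simeq1.2$~mV. Conversely,
$\sigma\leq0.1$~mV would limit the patches to less than 6\% of each
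residual in the table.

The test requires only a short scan. Assume, as in
\cite{Behunin14,Garrett15}, that the sphere and the plate have the same
patch statistics, and take $D=20~\mu$m. At $L=500$~nm, twice the bound
(\ref{scan}) is $8.5$~mPa per mV$^2$ of $\sigma_D^2$. The patch
explanation then requires $\sigma_D\geq0.32$~mV. Independent measurement
noise can only increase the observed variance, so that the bound remains
valid in its presence.

The necessary sensitivity already exists. The IUPUI group reports that
$\Vm$ is independent of distance within $0.1$~mV \cite{Behunin14} and,
in a later experiment, that it is independent of position
\cite{Bimonte21}. These statements point to a small patch pressure, but
they do not yet prove it. The first one concerns a single realization of
the patches, which does not determine a variance, and the second one is
given without a tolerance. If a scan confirms position independence at
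the level of $0.1$~mV, every quasi-local model covered by (\ref{scan})
will be excluded as the origin of the residuals, by a factor of ten at
500~nm.

\section{Discussion}

The mean patch pressure can be bounded without resolving the patches.
The sphere is a poor Kelvin probe, but the variance of its image
controls the force of all the patches which it fails to resolve, with an
optimal constant. This removes the two limitations of the existing KPFM
studies, since resolution plays no role and the measurement is done in
the environment of the Casimir experiment. When a patch spectrum is
known, Eqs.~(\ref{exact}--\ref{sphere}) give its exact mean effect in
the plane-sphere geometry.

The scope of these results has to be kept in mind. They concern ensemble
means, with independent patches on the two surfaces, and the pressure at
one position fluctuates around this mean. They require condition (H),
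which surfaces with strong anticorrelations may violate. Equation
(\ref{limit}) is an asymptotic statement with no rate of convergence,
and the explicit bounds (\ref{main}) and (\ref{scan}) used for the
numbers are PFA results, applied at $L/R\leq0.4\%$. Finally, a lateral
scan samples only the plate. The patches of the sphere must be assumed
similar, or be sampled by rotating or exchanging the sphere.

The bound does not explain the disagreement with the Drude model, which
is also seen in differential measurements designed to suppress patches
\cite{Bimonte16}. It allows absolute measurements, and the limits on new
forces derived from them, to replace an assumed patch model by a
measured upper limit.

\end{document}
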